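# Exact statistics of wave thermalization and the full range of exceptional waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wave thermalization is the statement that, in one fixed disordered medium, almost every incoming wave sets up the same diffusive steady state. So far it has rested on a concentration inequality with numerical input. For the coupled-mode model of an $N$-channel waveguide, with or without time-reversal symmetry, we prove it as $N\to\infty$ and determine all of its exceptions. The fraction of incoming waves that excite a given depth profile $f$ is $e^{-NR[f]+o(N)}$. The rate $R$ does not depend on the sample, is computed from ordinary differential equations, and vanishes only at the steady state. The profiles that can be excited at all fill a convex set, described by explicit linear inequalities. For equivalent channels the steady state is Fick's line, and the largest energy density attainable $x$ mean free paths inside a thick medium has a closed form that grows as $4ex$.

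---

Statistical mechanics derives its laws from ensembles, while an experiment is done on one system. In equilibrium this gap is bridged by typicality [1]. Zhao, Fang and Tian [2,3] carried the idea to nonequilibrium steady states. They proposed that in a single disordered medium almost every incoming wave excites one energy profile, which falls linearly and is the same for almost every sample.

Their argument uses Lévy's lemma. It bounds the fraction of waves whose energy density at a given depth deviates by $\varepsilon$ by $2e^{-\delta\varepsilon^2N/\sigma^2}$, with $\delta$ an absolute constant. The Lipschitz constant $\sigma$ is estimated by sampling gradients. The linear fall and the independence of the sample rely on simulations and on ensemble theory. The true size of the exceptional set, and the profiles it contains, were left open.

Here we prove wave thermalization for the standard coupled-mode model of a disordered waveguide and answer both questions. The bound at one depth is replaced by the exact exponent for the whole profile. We also find the limit of the set of *all* profiles, including those excited by the most carefully shaped waves.

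The results differ from earlier work in three respects. (i) Intensity distributions beyond Rayleigh statistics [4] and large deviations for wave kinetics [5] concern an ensemble of media. Here the medium is fixed, and far from the steady state the answer is different. (ii) The mean profiles of transmission eigenchannels have been described phenomenologically [6], and recently by a matrix transport equation [7], whose authors list energy deposition as a possible extension. We treat all superpositions of eigenchannels. (iii) The largest energy that can be deposited at a given depth has been predicted from a random-matrix ansatz matched to two moments [8]. We compute it from the wave equation, and in a thick medium the coefficient differs from that prediction.

We first describe the mechanism. Any linear measurement of the profile is a quadratic form in the wave. If the matrix of this form is positive, it gives an inequality that every wave obeys. Its determinant then measures how many waves come close to violating the inequality. We construct such matrices by adding thin slices to the medium while adjusting the form, and we show that they never lose positivity. We then show that every strictly positive form built from finitely many depths arises in this way.

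The inequalities are a path-space analogue of Lehner's formula for spectral edges [9]. The proof borrows the method of characteristics for random matrix flows [10] and the use of an inverse matrix as a barrier [11]. The passage from determinants to areas on the sphere follows the theory of rank-one spherical integrals [12].

We now set up the microscopic theory. The medium occupies $0\le x\le L$ and is lit from the left. We use the distance $y=L-x$ from the exit, and a prime denotes $d/dy$. The $2N$ modes are divided into finitely many groups $a$, which represent directions of propagation. Group $a$ has $n_aN$ modes and moves to the right ($\chi_a=1$, written $a\in+$) or to the left ($\chi_a=-1$, written $a\in-$). The $n_a>0$ are fixed and sum to one for each sign. The flux-normalized amplitudes $\psi\in\mathbb C^{2N}$ obey the Stratonovich equation

$$d\psi=i\chi\circ dV\,\psi. \tag{1}$$

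Here $V(y)$ is a Hermitian matrix Brownian motion. Its entries are independent up to Hermiticity and circularly symmetric off the diagonal. In block $(a,b)$ they have variance $\Gamma_{ab}y/N$, where the rates $\Gamma_{ab}=\Gamma_{ba}>0$ are arbitrary. With time-reversal symmetry, $V_{mn}$ is replaced by $(V_{mn}+V_{\bar n\bar m})/\sqrt2$. The bar reverses a mode, and $n_{\bar a}=n_a$, $\Gamma_{\bar a\bar b}=\Gamma_{ab}$.

Equations of this type describe weak scattering in a waveguide. With two groups, Eq. (1) is the process behind the Dorokhov–Mello–Pereyra–Kumar theory [13].

An incoming wave is a unit vector $c\in\mathbb C^N$, which prescribes the right-moving amplitudes at $y=L$. No wave enters at $y=0$. Let $\mu$ be the uniform probability measure on these vectors. The *profile* $f(\cdot\,;c)$ has components $f_a(y;c)=|\psi_a(y)|^2$. The energy density is $I=\sum_af_a/v_a$, where $v_a$ is the speed of group $a$. The incoming and transmitted fluxes are

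$$F(f)=\sum_{a\in+}f_a(L),\qquad J(f)=\sum_{a\in+}f_a(0).$$

All profiles lie in the space $\mathcal P$ of continuous $f$ with $F(f)=1$ and $f_a(0)=0$ for $a\in-$. We give it the uniform distance. The candidate steady state $f^*\in\mathcal P$ solves the radiative transfer problem

$$\chi_a\,\partial_xf_a^*=\sum_b\Gamma_{ab}(n_af_b^*-n_bf_a^*),\qquad f^*_a\big|_{x=0}=n_a\ \ (a\in+). \tag{2}$$

The results are expressed through *trial states*, which involve no randomness. Put

$$(\mathcal Df)_a=\sum_b\Gamma_{ab}(\chi_an_af_b-\chi_bn_bf_a).$$

A trial state is a pair $(\rho,g)$. The functions $g_a(y)$ are piecewise $C^1$ and may jump, and we write $g_{ab}=g_a-g_b$. The continuous functions $\rho_a$ solve

$$\chi_a\rho_a'=(\mathcal D\rho)_a-2\sum_b\Gamma_{ab}\,g_{ab}\,\rho_a\rho_b \tag{3}$$

on $[0,L]$, with $\rho_a(0)>0$ for $a\in+$ and $\rho_a(0)=0$ for $a\in-$. Equation (3) keeps all $\rho_a$ positive for $y>0$. Each trial state has a linear *trial functional* and an *action*:

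$$\nu(f)=\sum_{a\in+}\frac{n_af_a(0)}{\rho_a(0)}+\sum_a\int_0^Lg_a\big[\chi_a\,df_a-(\mathcal Df)_a\,dy\big]+\sum_{a,b}\int_0^L\Gamma_{ab}\,g_{ab}^2\,\rho_bf_a\,dy, \tag{4}$$

$$S=\sum_{a\in+}n_a\ln\frac{n_a}{\rho_a(0)}+\frac12\sum_{a,b}\int_0^L\Gamma_{ab}\,g_{ab}^2\,\rho_a\rho_b\,dy. \tag{5}$$

Integrals against $df_a$ are defined by integration by parts.

A *point functional* is a finite linear combination of values $f_a(y)$. We call it *admissible* if $\nu-zJ$ is a trial functional for some $z>0$. An admissible $\nu$ is itself a trial functional (S4), and we let $\Lambda(\nu)$ be the least action among the trial states that produce it. Finding these states is the two-point boundary problem (3), (S11). The functional $F$ is admissible. Define

$$\mathcal K=\{f\in\mathcal P:\ \nu(f)\ge0\text{ for every trial functional }\nu\},$$

$$R[f]=\sup_{\nu\ \rm admissible}\big\{1+\Lambda(\nu)-\nu(f)\big\}-\Lambda(F). \tag{6}$$

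Below, $N\to\infty$ at fixed $L$. "Almost surely" refers to the medium, and holds however the media for different $N$ are coupled.

**Theorem 1.** *Almost surely, for every Borel set $\mathcal B\subset\mathcal P$,*

$$-\inf_{\operatorname{int}\mathcal B}R\ \le\ \liminf\frac1N\ln\mu\{f(\cdot\,;c)\in\mathcal B\}\ \le\ \limsup\frac1N\ln\mu\{f(\cdot\,;c)\in\mathcal B\}\ \le\ -\inf_{\overline{\mathcal B}}R .$$

*The rate $R$ is convex, is infinite outside $\mathcal K$, and vanishes only at $f^*$.*

**Theorem 2.** *The set $\mathcal K$ is compact and convex. Almost surely, the set $\{f(\cdot\,;c):|c|=1\}$ converges to $\mathcal K$ in Hausdorff distance.*

Theorem 1 is wave thermalization with its exact exponent, uniformly in depth. Theorem 2 says that a profile can be excited, to any accuracy, exactly when it satisfies the inequalities $\nu(f)\ge0$. Neither $R$ nor $\mathcal K$ depends on the sample or on time-reversal symmetry. The other two numerical findings of Ref. [2] also follow: the transmission spectrum and the spectrally averaged eigenchannel structures are self-averaging (S4).

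We next specialize to equivalent channels. There are two groups $\pm$, with $v_\pm=1$ and $\Gamma_{+-}=1$, so lengths are in mean free paths. Then $I=f_++f_-$, the flux is $J=f_+-f_-$, and Eq. (2) gives Fick's line

$$I^*(x)=\frac{1+2(L-x)}{1+L}.$$

Write $I(x;c)=c^\dagger A(x)c$. The eigenvalues of $A(x)$ are the deposition eigenvalues of Ref. [8].

**Theorem 3.** *For equivalent channels the following hold.*

*(a) If $R[f]<\infty$, then $I$ is absolutely continuous, $J>0$, and*

$$R[f]\ \ge\ R_0[f]=\int_0^L\frac{(\partial_xI+2J)^2}{4(I^2-J^2)}\,dx. \tag{7}$$

*Equality holds near Fick's line, in the sense specified in S6.2.*

*(b) Almost surely, for every $\varepsilon>0$,*

$$\mu\Big\{\sup_x|I(x;c)-I^*(x)|\ge\varepsilon\Big\}\le\exp\Big[-\frac NL\,\frac{\varepsilon^2}{4(2+\varepsilon)^2}+o(N)\Big]. \tag{8}$$

*(c) The largest eigenvalue of $A(x)$ converges almost surely to $\lambda(x,L)=\max_{\mathcal K}I(x)$. For $x>0$,*

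$$\lim_{L\to\infty}\lambda(x,L)=2\big(1+x+\sqrt{x^2+2x}\big)\,e^{\sqrt{x^2+2x}-x}. \tag{9}$$

*In the same limit the eigenvalues of $A(x)$ have mean $2$ and variance $8x$.*

The large parameter in Eq. (8) is the conductance, of order $N/L$. The functional $R_0$ comes from a disorder average. It has the form of the Bodineau–Derrida functional for heat conduction [14], although here there is neither a reservoir nor temporal noise. It stays finite on arbitrarily large profiles, whereas $R$ is infinite outside a compact set. A single medium therefore forbids profiles that the average does not exclude.

Part (c) also settles the role of the Lipschitz constant. The supremum of the gradient of $I(x;c)$ on the sphere is the width of the spectrum of $A(x)$. This is bounded in $N$, as asserted in Refs. [2,3]. But it grows as $4ex$, while the gradient at a random wave has size only $2\sqrt{8x}$. Sampling gradients thus misses the supremum. With the correct constant, Lévy's lemma gives an exponent of order $N\varepsilon^2/x^2$, although the variance of $I(x;c)$ is only $8x/N$.

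Finally, Eq. (9) gives a maximal enhancement of $2ex\approx5.4x$ over the typical energy density for large $x$. The thick-sample formula of Ref. [8] gives $3x$ in this regime.

The theorems concern the white-noise model (1) at large $N$. They do not cover the strongly disordered lattice Helmholtz equation simulated in Ref. [2], or lengths comparable to the localization length. Extending them to these cases, and to pulses, remains open.

---

# Supplemental Materials

We write $\langle A\rangle=N^{-1}\operatorname{tr}A$. Positive constants $C,\kappa$ may depend on the model and on the trial state or functional at hand, but never on $N$. A *functional* is a finite vector measure $\nu$ on $[0,L]$, with total variation $\|\nu\|$. It acts on functions with $f_a(0)=0$ for $a\in-$, which may be matrix valued.

## S1. The matrix process

Let $\Psi(y)$ be the $2N\times N$ solution of Eq. (1) whose right-moving part at $y=0$ is the identity and whose left-moving part there is zero. Let $\phi_a$ consist of its rows in group $a$. Put

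$$U_a=\phi_a^\dagger\phi_a,\qquad \bar U=\sum_aU_a,\qquad P=F(U).$$

Flux conservation reads $\sum_a\chi_aU_a=1$. Hence $J(U)=1$, $\bar U\ge1$ and $P\ge1$. The right-moving part $\alpha$ of $\Psi(L)$ satisfies $\alpha^\dagger\alpha=P$, and $\alpha^{-1}$ is the transmission matrix. Therefore

$$f_a(y;c)=u^\dagger U_a(y)u,\qquad u=\alpha^{-1}c,\qquad |u|\le1. \tag{S1}$$

Without time-reversal symmetry, Itô's formula gives

$$\chi_a\,dU_a=\sum_bdW_{ab}+(\mathcal DU)_a\,dy,\qquad dW_{ab}=i(\phi_a^\dagger dV_{ab}\phi_b-\phi_b^\dagger dV_{ba}\phi_a)=-dW_{ba}. \tag{S2}$$

For adapted $A$ and $a\ne b$,

$$dW_{ab}\,A\,dW_{ab}=\Gamma_{ab}\big(\langle AU_b\rangle U_a+\langle AU_a\rangle U_b\big)dy. \tag{S3}$$

Products belonging to different pairs $\{a,b\}$ vanish.

Time-reversal symmetry adds *transposition terms*. Equation (S2) gains a drift $\Psi^\dagger O(1/N)\Psi\,dy$. Each product $dW\,A\,dW$ gains a term $N^{-1}\mathcal E(A)\,dy$, where $\mathcal E$ is built from one transposition, the $\phi_a$ and bounded matrices. In every Schatten norm, $\mathcal E$ is bounded by $C\|\bar U\|^2$.

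In both symmetry classes, the martingale $\langle A\,dW_{ab}\rangle$ has quadratic variation at most $C\|\bar U\|^2\|A\|^2N^{-2}dy$.

**Lemma 1.** *There is a constant $K$ such that, almost surely, $\sup_y\|\bar U(y)\|<K$ for all large $N$. Moreover, for every $h>0$,*

$$\limsup_N\ \sup_{|y_1-y_2|\le h}\|U_a(y_1)-U_a(y_2)\|\le C\sqrt h .$$

*Proof.* Fix a unit vector $u$. The process $\ln u^\dagger\bar Uu$ has bounded drift and quadratic variation at most $C/N$. By the exponential martingale inequality, its supremum exceeds $C+s$ with probability at most $e^{-\kappa Ns^2}$. The sphere has a $1/4$-net of at most $9^{2N}$ points, and this net determines the norm of a Hermitian matrix within a factor $2$. A union bound with $s$ large, followed by the Borel–Cantelli lemma, gives the first claim.

Now stop the process when $\|\bar U\|=K$. On an interval of length $h$, the oscillation of $u^\dagger U_au$ exceeds $Ch+s\sqrt h$ with probability at most $2e^{-\kappa Ns^2}$. The same union bound gives the second claim. $\square$

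By Eq. (S1) and the Arzelà–Ascoli theorem, almost surely all profiles, for all $N$, lie in one compact subset of $\mathcal P$.

## S2. The flow along a trial state

Fix a trial state with functional $\nu$, and fix $\epsilon\ge0$. Let $X(y)$ be the right-hand side of Eq. (4) with $f$ replaced by $U$ and the upper limit $L$ replaced by $y$, plus $\epsilon y$. Then $X(0)>0$ and $X(L)=\nu(U)+\epsilon L$. Up to transposition terms,

$$dX=\sum_{a<b}g_{ab}\,dW_{ab}+\Big(\sum_{a,b}\Gamma_{ab}g_{ab}^2\rho_bU_a+\epsilon\Big)dy.$$

While $X>0$, put

$$G=X^{-1},\qquad r_a=\langle GU_a\rangle,\qquad\delta_a=r_a-\rho_a .$$

For $a\in+$, $U_a(0)$ is a projection of rank $n_aN$, so $\delta(0)=0$. Inserting Eq. (S3) in $dG=-G\,dX\,G+G\,dX\,G\,dX\,G$ gives

$$dG=-\sum_{a<b}g_{ab}\,G\,dW_{ab}\,G+GDG\,dy,\qquad D=\sum_{a,b}\Gamma_{ab}g_{ab}^2\delta_bU_a-\epsilon. \tag{S4}$$

Suppose that $\|\bar U\|\le K$ and $\|G\|\le N^{1/10}$. In the scalar equations below, the martingales have quadratic variation $O(N^{-8/5})$ and the transposition terms are $O(N^{-7/10})$. Outside an event of probability $O(e^{-\sqrt N})$, their accumulated contribution therefore stays below $N^{-1/2}$. We write $\simeq$ for equality up to these contributions.

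The product rule gives

$$dr_a\simeq\Big[\langle GDGU_a\rangle+\chi_a(\mathcal Dr)_a-2\chi_a\sum_b\Gamma_{ab}g_{ab}r_ar_b\Big]dy.$$

Subtract Eq. (3) and use $r_ar_b-\rho_a\rho_b=r_a\delta_b+\rho_b\delta_a$. This yields

$$d\delta_a\simeq\Big[\sum_bM_{ab}\delta_b-\epsilon\langle G^2U_a\rangle\Big]dy, \tag{S5}$$

where, with $b\neq a$ in the first line,

$$M_{ab}=\Gamma_{ab}(n_a-2\chi_ag_{ab}r_a)+\sum_d\Gamma_{db}g_{db}^2\langle GU_dGU_a\rangle,$$

$$M_{aa}=-\chi_a\sum_{b\ne a}\Gamma_{ab}(\chi_bn_b+2g_{ab}\rho_b)+\sum_d\Gamma_{da}g_{da}^2\langle GU_dGU_a\rangle .$$

In the same way,

$$d\langle G\rangle\simeq\langle G^2D\rangle\,dy, \tag{S6}$$

$$d\langle\ln X\rangle\simeq\Big[\frac12\sum_{a,b}\Gamma_{ab}g_{ab}^2(\rho_a\rho_b-\delta_a\delta_b)+\epsilon\langle G\rangle\Big]dy. \tag{S7}$$

The central observation is that the off-diagonal entries of $M$ are nonnegative. Each $\langle GU_dGU_a\rangle$ is nonnegative. Since $U_a$ has rank at most $n_aN$, the Cauchy–Schwarz inequality gives $\langle GU_aGU_a\rangle\ge r_a^2/n_a$. Keeping only the term $d=a$, we find

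$$M_{ab}\ge\frac{\Gamma_{ab}}{n_a}\,(n_a-\chi_ag_{ab}r_a)^2\ge0\qquad(b\ne a). \tag{S8}$$

**Lemma 2.** *Let $\epsilon=0$. Suppose that $X(y)\ge\kappa$ as long as $\|\bar U\|$ has stayed below $K$. Then almost surely*

$$\langle\ln\nu(U)\rangle\to S,\qquad\langle\nu(U)^{-1}U_a(y)\rangle\to\rho_a(y)\quad\text{uniformly in }y.$$

*Proof.* Here $M$ is bounded, so Eq. (S5) and Gronwall's inequality give $\delta=O(N^{-1/2})$. The first limit follows from Eq. (S7). Also $\|D\|\to0$. By Eq. (S4), $\langle G(s)U_a(y)\rangle$ then changes by $o(1)$ as $s$ runs from $y$ to $L$. This gives the second limit for each $y$, and Lemma 1 makes it uniform. $\square$

The steady state is an example. The ratio $f_a^*/n_a$ is an exit probability. It belongs to a particle that moves with $dy/dt=\chi_a$ and switches from $a$ to $b$ at rate $\Gamma_{ab}n_b$, and it is the probability of leaving through $y=L$. So $f^*$ exists, is unique, and has $f_a^*>0$ for $a\in+$.

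Take $\rho=f^*$, with $g_a=n_a/f_a^*$ for $a\in+$ and $g_a=0$ for $a\in-$. Substitution reduces Eq. (3) to Eq. (2). Integration by parts gives $X(y)=\sum_{a\in+}g_a(y)U_a(y)\ge\kappa$, and in particular $\nu=F$. By Lemma 2,

$$\langle P^{-1}U_a(y)\rangle\to f_a^*(y). \tag{S9}$$

## S3. Positivity of trial functionals

**Lemma 3.** *For every trial state and every $\epsilon>0$, almost surely $\nu(U)+\epsilon L>0$ for large $N$, and*

$$\limsup_N\langle\ln(\nu(U)+\epsilon L)\rangle\le S+C\epsilon,$$

*with $C$ independent of $\epsilon$.*

*Proof.* Choose $\eta>0$ so small that $D\le-\epsilon/2$ whenever $\|\bar U\|\le K$ and $\max_a\delta_a\le\eta$. Let $\tau$ be the first $y$ at which

$$\|\bar U\|=K,\qquad\text{or}\quad\max_a\delta_a=\eta,\qquad\text{or}\quad\|G\|=N^{1/10}.$$

Set $\tau=L$ if none of these occurs. By continuity, $X>0$ on $[0,\tau]$. Lemma 1 excludes the first alternative. We exclude the other two, with constants that may depend on $\epsilon$.

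Since $\langle G\rangle>0$, Eq. (S6) gives

$$\int_0^\tau\langle G^2\rangle\,dy\le C. \tag{S10}$$

On $[0,\tau]$ the $r_a$ are bounded, so $|M_{ab}|\le C(1+\langle G^2\rangle)$. Remove from $\delta_a$ the accumulated error in Eq. (S5), and call the result $\tilde\delta_a$. Let $Z=\sum_a\max(\tilde\delta_a,0)$. By Eq. (S8), a negative $\tilde\delta_b$ cannot raise $\tilde\delta_a$ for $a\neq b$. Hence

$$Z'\le C(1+\langle G^2\rangle)(Z+N^{-1/2}).$$

Gronwall's inequality and Eq. (S10) give $\delta_a\le CN^{-1/2}$ on $[0,\tau]$. This excludes the second alternative.

For the third, take $k=40$. Apart from transposition terms, the drift of $\langle G^k\rangle$ is

$$k\langle G^{k+1}D\rangle\,dy+\frac k2\sum_{l=2}^{k}\langle G^l\,dX\,G^{k+2-l}\,dX\rangle .$$

The first term is negative. By Eq. (S3) and log-convexity of moments, each term of the sum is at most

$$C\langle G^l\rangle\langle G^{k+2-l}\rangle\,dy\le C\langle G^2\rangle\langle G^k\rangle\,dy.$$

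By Hölder's inequality, the transposition terms are at most $CN^{-1}\langle G^{k+1}+G^{k+2}\rangle\le C\langle G^k\rangle$. Therefore

$$\langle G^k\rangle\exp\Big[-C\int_0^y(1+\langle G^2\rangle)\Big],$$

stopped at $\tau$, is a nonnegative supermartingale with bounded initial value. It exceeds $N^2$ at $\tau$ with probability $O(N^{-2})$. Otherwise Eq. (S10) gives $\|G(\tau)\|^{40}\le N\langle G(\tau)^{40}\rangle\le CN^3$, so $\|G(\tau)\|<N^{1/10}$ for large $N$.

The failure probabilities are summable. So almost surely $\tau=L$ and $X(L)>0$ for all large $N$.

Finally, $-C\le\delta_a\le CN^{-1/2}$ implies $-\delta_a\delta_b\le CN^{-1/2}$. Equation (S6) gives $\langle G\rangle\le\langle G(0)\rangle+o(1)$. Integrating Eq. (S7) proves the stated bound. $\square$

## S4. Positive point functionals come from trial states

**Lemma 4.** *Let $\nu$ be a point functional. The spectral distribution of $\nu(U)$ converges almost surely to a nonrandom, compactly supported measure $m_\nu$. Put $e(\nu)=\min\operatorname{supp}m_\nu$. For every $z>-e(\nu)$ there is a trial state with functional $\nu+zJ$ and action $\int\ln(\lambda+z)\,dm_\nu(\lambda)$.*

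*Proof.* Integrate Eq. (4) by parts and set $g(L+)=0$. A trial state has functional $\nu+zJ$ exactly when

$$\begin{aligned}
&\chi_ag_a'=\sum_b\Gamma_{ab}(\chi_bn_bg_{ab}+\rho_bg_{ab}^2)&&\text{between the atoms of }\nu,\\
&\chi_a[g_a(y-)-g_a(y+)]=\nu_a(\{y\})&&\text{for }0<y\le L,\\
&n_a/\rho_a(0)=z+\nu_a(\{0\})+g_a(0+)&&\text{for }a\in+.
\end{aligned}\tag{S11}$$

*Large $z$.* Given a bounded $g$, the last line and Eq. (3) determine $\rho=O(1/z)$. The first two lines, solved backward from $L$, then return a new $g$. For large $z$ this map is a contraction on a fixed ball in the uniform norm. So a solution $(\rho_z,g_z)$ exists, with $g_z$ bounded uniformly in $z$. For this solution $X(y)=z+O(1)$, and Lemma 2 applies.

Consider the positive measures $\mathcal B\mapsto\langle U_a(y)\,1_{\mathcal B}(\nu(U))\rangle$. They are supported in a fixed interval, and they are bounded by $K$ times the spectral distribution. By Lemma 2 their Stieltjes transforms converge for large rational $z$. So they converge weakly to nonrandom measures $m^{a,y}\le Km_\nu$, where $m_\nu=\sum_{a\in+}m^{a,0}$. For large $z$,

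$$\rho_{z,a}(y)=\int\frac{dm^{a,y}(\lambda)}{\lambda+z},\qquad S=\int\ln(\lambda+z)\,dm_\nu(\lambda). \tag{S12}$$

*Continuation in $z$.* The first formula defines $\rho_z$ for all $z>-e(\nu)$. It is analytic in $z$, and continuous in $y$ by Lemma 1.

The masses $w_a(y)$ of $m^{a,y}$ equal $\lim_{z\to\infty}z\rho_{z,a}(y)$, so they solve $\chi_aw_a'=(\mathcal Dw)_a$. This linear system has strictly positive off-diagonal coefficients. Hence, for $z$ in a bounded range,

$$\rho_{z,a}(y)\ge\kappa\quad(a\in+),\qquad\rho_{z,a}(y)\ge\kappa y\quad(a\in-). \tag{S13}$$

Define $g_z$ by solving the first two lines of (S11) backward with this $\rho_z$. Let $(z_1,\infty)$ be the largest interval, with $z_1\ge-e(\nu)$, on which $g_z$ is bounded on $[0,L]$ for each $z$. There $g_z$ is analytic in $z$. The integrated form of Eq. (3), the last line of (S11), and the formula for $S$ in (S12) are identities between analytic functions of $z$. They therefore hold on the whole interval.

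It remains to show that $z_1=-e(\nu)$. Suppose that $z_1>-e(\nu)$, and let $\Delta(y)=\max_{a\in+,b\in-}|g_{ab}(y)|$. Every difference $|g_{ab}|$ is at most $2\Delta$. As $z\downarrow z_1$ the action stays bounded, so Eqs. (5) and (S13) give

$$\int_0^Ly\,\Delta(y)^2\,dy\le C.$$

Between atoms, (S11) gives $|\Delta'|\le C(1+\Delta^2)$. Suppose that $\Delta(y_1)=H$ is large. On one side of $y_1$ there is an atom-free segment, of fixed length, on which $y\ge|y-y_1|$ and

$$\Delta(y)\ge\frac{\kappa}{H^{-1}+|y-y_1|}.$$

This segment contributes at least $\kappa\ln H-C$ to the integral. So $\Delta$, and with it $g_z$, stays bounded as $z\downarrow z_1$. By continuous dependence on parameters, $g_z$ then exists at $z_1$ and slightly below it. This contradicts the choice of $z_1$. $\square$

Taking $\nu=F$ shows that $\langle h(P)U_a(y)\rangle$ has a nonrandom limit for every continuous $h$. The eigenvalues of $P^{-1}$ are the transmission eigenvalues. This proves the self-averaging of the transmission spectrum and of the eigenchannel structures mentioned in the main text.

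**Lemma 5.** *Almost surely, simultaneously for all functionals $\nu$, the spectral distribution of $\nu(U)$ converges to a nonrandom $m_\nu$, and its least eigenvalue converges to $e(\nu)=\min\operatorname{supp}m_\nu$. Every trial functional has $e(\nu)\ge0$. A point functional is admissible if and only if $e(\nu)>0$, and in that case*

$$\Lambda(\nu)=\int\ln\lambda\,dm_\nu(\lambda)=\lim_N\langle\ln\nu(U)\rangle .$$

*Proof.* For a point functional, weak convergence gives $\limsup\lambda_{\min}\le e(\nu)$. Lemmas 4 and 3, applied to $\nu+zJ$ with $z\downarrow-e(\nu)$, give $\liminf\lambda_{\min}\ge e(\nu)$. We intersect these events over a countable dense family of point functionals.

Any $\nu$ can be moved onto a grid of mesh $h$. By Lemma 1 this changes $\nu(U)$, and hence each ordered eigenvalue, by at most $C\|\nu\|\sqrt h+o(1)$. Both convergence statements therefore extend to all $\nu$.

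Lemma 3 now shows that every trial state has $e(\nu)\ge0$ and $\int\ln\lambda\,dm_\nu\le S$. Since $e(\nu-zJ)=e(\nu)-z$, an admissible $\nu$ has $e(\nu)>0$. The converse follows from Lemma 4. That lemma, with $z=0$, also provides a state whose action equals $\int\ln\lambda\,dm_\nu$. $\square$

We will use one consequence twice. If $e(\nu)\ge0$, discretize $\nu$ and add a small multiple of $J$. This gives admissible $\nu_n$ such that

$$\nu_n(f)\to\nu(f)\ \text{ for every }f,\qquad\Lambda(\nu_n)\ge\int\ln\lambda\,dm_\nu. \tag{S14}$$

## S5. Proofs of Theorems 1 and 2

Fix a sequence of media for which Lemmas 1 and 5 and Eq. (S9) hold. We use the Gaussian identity

$$\int(c^\dagger Yc)^{-N}d\mu(c)=\frac1{\det Y}\qquad(Y>0). \tag{S15}$$

### S5.1. The upper bound

Let $\nu$ be admissible. For large $N$ we have $\nu(f(\cdot\,;c))=c^\dagger Yc$, with $Y>0$ and $\det Y=\det\nu(U)/\det P$. By Eq. (S15) and Markov's inequality, for $s>0$,

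$$\mu\{\nu(f(\cdot\,;c))\le s\}\le s^N\frac{\det P}{\det\nu(U)}\le\exp\big\{-N[1-s+\Lambda(\nu)-\Lambda(F)+o(1)]\big\}.$$

For $s\le0$ the set is empty. Optimizing over $\nu$ gives the upper bound for small balls around any $f\in\mathcal P$. All profiles lie in one compact set, so a finite covering extends it to closed sets.

### S5.2. The lower bound

Let $R[f]<\infty$ and $\eta>0$. We first construct a covariance matrix with approximately this profile. For Hermitian $\Sigma$ with $B^{-1}\le\Sigma\le B$, put

$$d(\Sigma)=\max_{a,y}|\langle\Sigma U_a(y)\rangle-f_a(y)|.$$

The function $\langle\Sigma\,\nu(U)-\ln\Sigma\rangle-\nu(f)$ is convex in $\Sigma$ and affine in $\nu$. The ball $\|\nu\|\le T$ is weak-* compact. The minimax theorem therefore gives

$$\min_\Sigma\big[-\langle\ln\Sigma\rangle+T\,d(\Sigma)\big]=\max_{\|\nu\|\le T}\big[\langle\ell_B(\nu(U))\rangle-\nu(f)\big], \tag{S16}$$

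where $\ell_B(\lambda)=\min_{B^{-1}\le s\le B}(s\lambda-\ln s)$.

By Lemma 1, the bracket on the right is equicontinuous in $\nu$. It thus converges uniformly to the continuous function $\int\ell_B\,dm_\nu-\nu(f)$. As $B\uparrow\infty$, this function decreases to $1+\int\ln\lambda\,dm_\nu-\nu(f)$, which is read as $-\infty$ if $e(\nu)<0$. By Eq. (S14) the limit is at most $R[f]+\Lambda(F)$.

On a compact set, the maxima of a decreasing sequence of continuous functions converge to the maximum of the limit. So for $B$ large, and then $N$ large, both sides of Eq. (S16) are at most $R[f]+\Lambda(F)+\eta$.

We also have $-\langle\ln\Sigma\rangle\ge1-\langle\Sigma\rangle\ge1-J(f)-Cd(\Sigma)$. If $T$ was chosen large enough, the minimizer therefore satisfies

$$d(\Sigma)\le\eta,\qquad-\langle\ln\Sigma\rangle\le R[f]+\Lambda(F)+\eta .$$

Now draw $u$ from the complex Gaussian law with covariance $\Sigma/N$, and put $c=\alpha u/|\alpha u|$. With $Y=(\alpha\Sigma\alpha^\dagger)^{-1}$, the law of $c$ has density $\det Y\,(c^\dagger Yc)^{-N}$ with respect to $\mu$.

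The quadratic forms $u^\dagger U_a(y)u$ and $u^\dagger\Sigma^{-1}u$ have variance $O(1/N)$. Use Chebyshev's inequality on a finite grid of depths, together with Lemma 1. With probability at least $1/2$, the profile of $c$ is within $C\eta$ of $f$, and

$$c^\dagger Yc=\frac{u^\dagger\Sigma^{-1}u}{u^\dagger Pu}\ge1-C\eta .$$

The $\mu$-measure of this event is therefore at least

$$\tfrac12(1-C\eta)^N\det\Sigma\,\det P\ \ge\ e^{-N(R[f]+C'\eta+o(1))}.$$

Letting $\eta\to0$ proves the lower bound.

### S5.3. Properties of the rate

As a supremum of continuous affine functions, $R$ is convex and lower semicontinuous. The choice $\nu=F$ shows that $R\ge0$.

If $f\notin\mathcal K$, Eq. (S14) provides an admissible $\nu$ with $\nu(f)<0$. Since $\Lambda(s\nu)=\Lambda(\nu)+\ln s$, letting $s\to\infty$ gives $R[f]=\infty$.

For positive matrices, the arithmetic–geometric mean inequality gives

$$1+\langle\ln X\rangle-\langle\Sigma X\rangle\le-\langle\ln\Sigma\rangle. \tag{S17}$$

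Taking $\Sigma=P^{-1}$ and using Eq. (S9), we obtain $R[f^*]=0$.

For any point functional $\nu$ and small $s$, the functional $F+s\nu$ is admissible. Expanding the logarithm and using Eq. (S9) again,

$$\Lambda(F+s\nu)\ge\Lambda(F)+s\,\nu(f^*)-Cs^2 .$$

Hence $R[f]\ge s\,\nu(f^*-f)-Cs^2$. If $f\ne f^*$, this is positive for suitable $\nu$ and $s$. Theorem 1 is proved. $\square$

### S5.4. The set of all profiles

For a trial functional, Eq. (S1) and Lemma 5 give $\nu(f(\cdot\,;c))\ge-o(1)$, uniformly in $c$. So every limit point of profiles lies in $\mathcal K$.

Conversely, let $f\in\mathcal K$ and $0<s<1$, and put $f_s=(1-s)f+sf^*$. Every admissible $\nu$ is a trial functional, so $\nu(f_s)\ge s\,\nu(f^*)$. Rescaling $\nu$ in Eq. (6) gives

$$R[f_s]\le R[f^*]-\ln s<\infty .$$

By the lower bound, every neighbourhood of $f_s$ contains a profile for all large $N$. Letting $s\to0$, the same holds for $f$.

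The closed convex set $\mathcal K$ thus lies in the compact set found in S1. The two inclusions give Hausdorff convergence, and Theorem 2 is proved. $\square$

## S6. Equivalent channels

Write $\rho_+=p$, $\rho_-=q$ and $\gamma=g_+-g_-$. The difference $j=p-q$ is constant. Equations (3) and (5), and the first line of (S11), become

$$p'=q'=p+q-2\gamma pq,\qquad S=-\ln j+\int_0^L\gamma^2pq\,dy, \tag{S18}$$

$$g_+'=\gamma(\gamma q-1),\qquad g_-'=\gamma(1-\gamma p). \tag{S19}$$

The steady state has $p=j(1+y)$, $q=jy$ and $\gamma=1/p$, with $j=1/(1+L)$. By Lemma 2, $\Lambda(F)=S=L$.

### S6.1. The inequality $R\ge R_0$

Since $R$ is the same in both symmetry classes, we work without time reversal. Let $R[f]<\infty$. Then $f$ is a limit of profiles, so $f_-\ge0$ and $f_+-f_-=J\ge0$. For $\gamma\in C^1$ define the continuous functional

$$\Phi_\gamma(f)=-\int_0^L\gamma\,[df_--(f_++f_-)dy]-\int_0^L\gamma^2f_+f_-\,dy .$$

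For fixed $u\in\mathbb C^N$ put $f^u=u^\dagger Uu$. The martingale $u^\dagger W_{+-}u$ has quadratic variation $2f^u_+f^u_-\,dy/N$. Hence $\mathbb E\,e^{N\Phi_\gamma(f^u)}\le1$.

Let $\Omega$ be the set of $u$ for which $f^u$ is within $\eta$ of $f$, and let $\omega_N$ be the volume of the unit ball of $\mathbb C^N$. On $\Omega$ we have $|u|^2\le J+\eta$. Therefore

$$\mathbb E\operatorname{vol}\Omega\le\omega_N(J+\eta)^Ne^{-N(\Phi_\gamma(f)-C\eta)} .$$

The map $u\mapsto\alpha u$ multiplies volumes by $\det P=e^{N(L+o(1))}$. So Theorem 1 gives, almost surely,

$$\operatorname{vol}\Omega\ge\omega_Ne^{-N(R[f]+L+o(1))}.$$

Compare the two estimates by Markov's inequality and let $\eta\to0$. We find $J>0$ and $R[f]\ge\Phi_\gamma(f)-\ln J-L$.

Now take the supremum over $\gamma$. By the Riesz representation theorem in $L^2(f_+f_-\,dy)$, the function $f_-$ is absolutely continuous and

$$R[f]\ge\int_0^L\frac{(f_-'-f_+-f_-)^2}{4f_+f_-}\,dy-\ln J-L=\int_0^L\frac{(f_-'-J)^2}{4f_+f_-}\,dy=R_0[f]. \tag{S20}$$

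The first equality follows by expanding $[(f_-'-J)-2f_-]^2$ and using $\int_0^L f_+'/f_+\,dy=-\ln J$. The set where $f_-=0$ has measure zero. Indeed, almost everywhere on it $f_-'=0$, while finiteness of the supremum requires $f_-'=J$.

### S6.2. Equality near Fick's line

Let $f\in\mathcal P$ have constant flux $J$ and $f_->0$ for $y>0$. Suppose that

$$\gamma=\frac{f_++f_--f_-'}{2f_+f_-}$$

extends to a piecewise $C^1$ function on $[0,L]$. We claim that $R[f]=R_0[f]$ if $|J-1/(1+L)|$ and the bounded-variation norm of $\gamma-1/f_+^*$ are small enough.

The choice $\rho=f$, $g=(\gamma,0)$ is a trial state. By integration by parts, its matrix $X(y)$ is close in norm to that of the steady state, so Lemma 2 applies. Taking $\Sigma=X(L)^{-1}$ in Eq. (S17) gives $R[f]\le S-L$. By Eqs. (S18) and (S20), $S-L=R_0[f]$. This completes part (a). $\square$

### S6.3. The uniform deviation bound

Let $R[f]<\infty$. Put $E=I-I^*$ and $h=I'-2J$, as functions of $y$. Since $I(0)=J$ and $I(L)=2-J$, integration gives

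$$E(y)=\int_0^yh-\frac{1+2y}{2(1+L)}\int_0^Lh .$$

The fraction lies between $0$ and $1$, and $I^*\le2$. By the Cauchy–Schwarz inequality,

$$\|E\|_\infty\le\int_0^L|h|\le2\sqrt{L\,R_0[f]}\,\big(2+\|E\|_\infty\big).$$

Hence $R[f]\ge\varepsilon^2/[4L(2+\varepsilon)^2]$ whenever $\|E\|_\infty\ge\varepsilon$. Theorem 1 now gives part (b). $\square$

### S6.4. The largest deposition eigenvalue

Convergence to $\lambda(x,L)$ is immediate from Theorem 2. Fix $x>0$ and put $y_0=L-x$. Define

$$Z(t)=\frac{2(1+t)}t\,e^{2tx},\qquad t>0 .$$

Its minimum is attained where $t(1+t)=1/(2x)$, and equals the right-hand side of Eq. (9).

When $j=0$, Eqs. (S18) and (S19) conserve $\gamma p$. If $\gamma p=1+t$, they reduce to

$$p'=-2tp,\qquad\gamma'=2t\gamma,\qquad g_-'=-t\gamma. \tag{S21}$$

On an interval of fixed length $x$, solutions with small $j$ are close to these.

*Upper bound.* Fix $t>0$. On $[0,y_0)$ take $p=j(1+y)$, $q=jy$ and $g=(1/p,0)$, with $j$ chosen so that $p(y_0)=t/2$. At $y_0$, raise $g_+$ by $1$ and lower $g_-$ by $1$. Then continue with Eqs. (S18) and (S19).

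As $L\to\infty$ we have $j\to0$, and $\gamma p=1+t$ just after the jump. By Eq. (S21), this trial state exists for large $L$, with $g_-(L)<0$ and $\gamma(L)\to Z(t)$. By (S11), its functional is

$$g_+(L)f_+(L)-g_-(L)f_-(L)-f_+(y_0)-f_-(y_0).$$

On $\mathcal K$ this is nonnegative, and $f_-(L)\le f_+(L)=1$. So $f_+(y_0)+f_-(y_0)\le\gamma(L)$. This proves $\limsup_L\lambda(x,L)\le\min Z$.

*Lower bound.* Suppose that $\lambda(x,L)<z-\eta$, with $\eta>0$, along a sequence $L\to\infty$. Put $\nu(f)=zF(f)-f_+(y_0)-f_-(y_0)$. For large $N$ we have $\eta P\le\nu(U)\le zP$.

Lemma 4 gives a trial state with functional $\nu$ and $\rho=\lim\langle\nu(U)^{-1}U\rangle$. By Eq. (S9),

$$f^*/z\le\rho\le f^*/\eta .$$

Thus $j\to0$. Along a subsequence, $t_L=p(y_0)+q(y_0)$ converges to some $t>0$.

By (S11), $\gamma(L)=z$. The identity $\nu(\rho)=\lim\langle\nu(U)^{-1}\nu(U)\rangle=1$ reads $\gamma(L)p(L)=1+t_L$. Integrating backward from $L$ to $y_0$ with Eq. (S21), we obtain in the limit

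$$\frac t2=\frac{1+t}z\,e^{2tx}.$$

So $z=Z(t)\ge\min Z$. This proves Eq. (9).

*Moments.* In the preceding argument,

$$t_L=\lim_N\langle A(x)\,(z-A(x))^{-1}\rangle .$$

For large $z$ this is uniformly small, so it converges to the unique small root of $z=Z(t)$. That root has the expansion

$$t=\frac2z+\frac{4(1+2x)}{z^2}+\cdots .$$

The spectra are uniformly bounded, so all moments converge. In particular the mean tends to $2$ and the variance to $8x$. The equation $z=Z(t)$ identifies the limit law of $A(x)/2$ with that of the positive free multiplicative Brownian motion of Ref. [15], normalized to mean one. Theorem 3 is proved. $\square$
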